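\documentclass[10pt]{article}
\usepackage[a4paper,total={6.5in,9.6in}]{geometry}
\usepackage[parfill]{parskip}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[explicit]{titlesec}

\titleformat{\section}{\normalfont\bfseries\large\centering}{\S\,\thesection}{0.5em}{#1}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\S\,\thesubsection}{0.5em}{#1.}

\newtheorem{keytheorem}{Theorem}
\renewcommand{\thekeytheorem}{\Alph{keytheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\fl}{flmod}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
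\newcommand{\CC}{\mathbf{C}}

\begin{document}

\title{\huge Bricks without families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper shows that the second brick-Brauer--Thrall conjecture, Enomoto's
semibrick conjecture, and Demonet's lattice point conjecture all fail for
length categories with finitely many simples, where the first
brick-Brauer--Thrall conjecture was recently proved. They fail already for
nilpotent complex representations of finite quivers with relations. We
classify the bricks and torsion pairs over (1) a left noetherian algebra with
three arrows and two relations, which has exactly one brick in each dimension
greater than one, and (2) a collection of algebras on one fixed quiver, whose
chambers cover the real Grothendieck group apart from a single irrational ray.
It follows that the conjectures also fail for wide subcategories of rank two
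over finite dimensional algebras. Their original form, for the whole module
category of such an algebra, is not decided here.
\end{abstract}

\medskip
\refstepcounter{section}
Brick-finite algebras are all alike; every brick-infinite algebra, one hopes,
has a family. The hope is that infinitely many \emph{bricks}, i.e.\ modules
with only scalar endomorphisms, cannot occur unless some of them move.

To make this precise, let \(H\) be a \(\bbC\)-linear Hom-finite Abelian length
category with finitely many simple objects. Following
Broomhead--Pauksztello--Ploog--Woolf \cite{BPPW}, each torsion pair \((T,F)\)
in \(H\) has a \emph{heart cone}
\[
  \CC(T)=\{\theta\in\Hom(K_0H,\bbR)\mid
  \theta\geq 0\text{ on }T,\ \theta\leq 0\text{ on }F\}.
\]
We call the full-dimensional heart cones \emph{chambers}. For modules over a
finite dimensional algebra these are the maximal cones of the \(g\)-fan. If
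\(H\) has infinitely many bricks, one may ask for any of the following.
\begin{enumerate}[(I)]
  \item There are infinitely many bricks of the same length.
  \item There is an infinite \emph{semibrick}, i.e.\ an infinite set of
        pairwise Hom-orthogonal bricks.
  \item Some integral vector \(\theta\) lies in no chamber.
\end{enumerate}
For finite dimensional algebras, these are respectively the second
brick-Brauer--Thrall conjecture of Mousavand \cite{Mou} and
Schroll--Treffinger--Valdivieso \cite{STV}, Enomoto's conjecture
\cite[conjecture 5.12]{Eno}, and Demonet's conjecture
\cite[question 3.49]{Dem}; see \cite{MP25} for a survey. In that setting Asai
\cite{Asa26} shows that (III) implies (II), and Mousavand--Paquette
\cite{MP26} show that (III) implies (I). It is also known that some
\emph{real} vector lies in no chamber \cite{Asa21}.

\subsection*{Beyond finite dimension}
The three statements are equally natural for the category \(\fl\Lambda\) of
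finite length modules over a completed path algebra with relations, such as a
Jacobian or preprojective algebra. If \(\Lambda\) is module-finite over a
complete local commutative ring then nothing new happens, since all bricks are
defined over one finite dimensional quotient \cite{Kim}.

Some of the theory needs no such hypothesis. Sentieri \cite{Sen} proves that a
length category with finitely many simples and infinitely many bricks has
bricks of unbounded length, which is the \emph{first} brick-Brauer--Thrall
conjecture in full generality. We settle the corresponding question for (I),
(II), and (III).

\subsection*{Classification of bricks}
The first counterexample is very small. Take the quiver with one arrow
\(x\colon1\to2\) and two loops \(u,v\) at the vertex \(2\). For
\(q\in\bbC^\times\), let \(\Lambda_q\) be its completed path algebra modulo the
relations
\begin{equation}\label{eqn:quantum}
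  vu=q\,uv,\qquad vx=ux.
\end{equation}
This is the one-point extension of the completed quantum plane by a point
module in the sense of Artin--Tate--Van den Bergh \cite{ATV}.

\begin{keytheorem}[= \ref{thm:quantum}, \ref{cor:onesided}]\label{thmA}
Suppose \(q\) is not a root of unity. Then the following hold for the left
noetherian algebra \(\Lambda_q\).
\begin{enumerate}[(1)]
  \item There is exactly one brick of each dimension \(d\geq2\).
  \item The two simples form the only semibrick with more than one element.
  \item There are infinitely many chambers, and they cover \(\bbR^2\).
  \item Every torsion-free class is generated by a semibrick.
\end{enumerate}
In particular \textup{(I)}, \textup{(II)}, and \textup{(III)} all fail for
\(\fl\Lambda_q\).
\end{keytheorem}

Sentieri deduces his theorem from a criterion: \(H\) is brick-finite if all
torsion classes \emph{and} all torsion-free classes are generated by
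semibricks. For Artin algebras the second half of the hypothesis suffices (see
\cite[\S1]{Sen}), and part (4) shows that in general it does not.

The example can also be seen inside finite dimensional representation theory.

\begin{keytheorem}[= \ref{cor:wide}]\label{thmB}
There is a finite dimensional algebra whose module category has a wide
subcategory with two simple objects and infinitely many bricks, for which
\textup{(I)}, \textup{(II)}, and \textup{(III)} fail.
\end{keytheorem}

\subsection*{An irrational ray}
One might object that \(\Lambda_q\) evades (III) on a technicality. Its
chambers do accumulate at a rational ray, which happens to bound another
chamber. The real content of Demonet's question is whether chambers can
accumulate at irrational rays only, and our main construction shows that they
can.

\begin{keytheorem}[= \ref{thm:irrational}]\label{thmC}
Let \(Q\) be the quiver with one arrow \(1\to2\) and thirty loops at each
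vertex. Let \(\alpha=[m_0;m_1,m_2,\ldots]\) be any infinite continued fraction
with \(10\leq m_i\leq15\) for all \(i\). Then the completed path algebra of
\(Q\) has a quotient \(\Lambda^\alpha\) by a closed ideal, such that the
following hold.
\begin{enumerate}[(1)]
  \item The non-simple bricks are in bijection with the semiconvergents
        \(p/r\) of \(\alpha\), written in lowest terms. The brick attached to
        \(p/r\) has dimension vector \((r,p)\).
  \item The two simples form the only semibrick with more than one element.
  \item The union of the chambers is the complement of the irrational ray
        \(\bbR_{>0}\cdot(\alpha,-1)\). Every other non-zero vector has a
        neighbourhood covered by at most two chambers.
\end{enumerate}
\end{keytheorem}

Thus \(\alpha\) can be \(5+\sqrt{26}\), or it can be transcendental.

\subsection*{Adding bricks v/s adding loops}
The closest earlier work is that of Aoki--Higashitani--Iyama--Kase--Mizuno
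\cite{AHIKM}, who realise every finite complete sign-coherent fan of rank two
as the \(g\)-fan of a finite dimensional algebra. They do so by lifting
operations on fans, such as subdivision, to operations on algebras. We follow
this strategy, using a variant of the edge reduction familiar from matrix
problems \cite{Dro}. One step of the reduction deletes a brick and lowers the
slopes of the others by \(1\), so running it backwards builds algebras whose
bricks trace out Euclid's algorithm.

The difficulty is that each backward step costs a new loop, and also copies
all loops at one vertex to the other. Done na\"ively, the limit has an infinite
quiver. We therefore take ten or more steps at once, which makes room to store
several old loops as matrix entries of a single new one. The idea of trading
generators for longer words goes back to Higman--Neumann--Neumann \cite{HNN}.
Here it must be done without creating or destroying a brick, and the saving
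must outweigh the cost at every stage.

\subsection*{What is not proved}
Every finite dimensional quotient of \(\Lambda_q\) or \(\Lambda^\alpha\) is
brick-finite, so the conjectures for the whole module category of a finite
dimensional algebra remain open. The results show that a proof cannot rest
only on the finiteness of the quiver and of its set of relations, and cannot
apply to all wide subcategories of finite rank. We do not claim that the ideal
defining \(\Lambda^\alpha\) is finitely generated.

\subsection*{Notation and Conventions}
The ground field is \(\bbC\), and paths compose from right to left. All
representations are finite dimensional, and are counted up to isomorphism. If
\(\Lambda\) is the quotient of a completed path algebra by a closed ideal,
then \(\fl\Lambda\) is the category of nilpotent representations satisfying
the relations. We write \(\langle\mathcal S\rangle\) for the extension closure
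of a set of objects \(\mathcal S\). The torsion-free class \emph{generated} by
\(\mathcal S\) is the smallest one containing it.

\section{Slopes, torsion pairs, and heart cones}\label{sec:slopes}

In both examples the bricks turn out to form a chain. We first explain how
this determines everything else.

\subsection{Quivers with one arrow}
Throughout the section, \(H=\fl\Lambda\) for a finite quiver consisting of one
arrow \(x\colon1\to2\) and some loops. We write objects as \(M=(U,V)\), where
\(U\) and \(V\) are the vector spaces at \(1\) and \(2\). The simples are
\(S_1=(\bbC,0)\) and \(S_2=(0,\bbC)\). We say \(M\) is \emph{generated} if no
proper submodule contains \(U\). The \emph{slope} of \(M\neq0\) is
\[
  \mu(M)=\dim V/\dim U\ \in[0,\infty],
\]
and \(\Sigma(H)\) denotes the set of slopes of bricks.

\begin{lemma}\label{lem:simples}
A non-simple brick \(M\) satisfies \(0<\mu(M)<\infty\), and
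\[
  \Hom(S_2,M)\neq0,\qquad\Hom(M,S_1)\neq0,\qquad
  \Hom(M,S_2)=\Hom(S_1,M)=0.
\]
Every brick other than \(S_2\) is generated.
\end{lemma}
\begin{proof}
The loops act nilpotently, so \(S_2\) embeds in \(M\) if \(V\neq0\), and \(M\)
surjects onto \(S_1\) if \(U\neq0\). A non-zero map \(M\to S_2\) or
\(S_1\to M\) would thus give an endomorphism with simple image, which is
impossible. Such a map exists if \(U=0\) or \(V=0\), so both spaces are
non-zero. Finally, a module that is not generated has a non-zero quotient
supported at \(2\), and hence surjects onto \(S_2\).
\end{proof}

The next observation is standard, compare \cite[\S3]{DIRRT}.

\begin{lemma}\label{lem:filter}
Every object \(M\) is filtered by bricks that are quotients of \(M\), and also
by bricks that are submodules of \(M\). Hence each torsion or torsion-free
class is the extension closure of the bricks it contains.
\end{lemma}
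\begin{proof}
If \(f\in\End M\) is neither zero nor invertible, then \(M\) is an extension
of its proper quotients \(\operatorname{im}f\) and \(\operatorname{coker}f\),
and also of its proper submodules \(\ker f\) and \(\operatorname{im}f\).
Induct on the length.
\end{proof}

\subsection{Slope-ordered categories}
The following is the property we will verify in both examples.

\begin{definition}
The category \(H\) is \emph{slope-ordered} if its non-simple bricks are
determined by their slopes, and two such bricks satisfy \(\Hom(M,N)\neq0\) if
and only if \(\mu(M)\geq\mu(N)\).
\end{definition}

In this case lemma \ref{lem:simples} shows that for any two distinct bricks,
simple or not, we have
\begin{equation}\label{eqn:homs}
  \Hom(M,N)\neq0\quad\Longleftrightarrow\quad
  \mu(M)>\mu(N)\ \text{ and }\ (M,N)\neq(S_2,S_1).
\end{equation}
We identify \(\Hom(K_0H,\bbR)\) with \(\bbR^2\) by
\(\theta(M)=\theta_1\dim U+\theta_2\dim V\). For
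\(0\leq s\leq s'\leq\infty\), write \(\sigma[s,s']\) for the cone consisting
of \(0\) and the non-zero vectors with \(\theta_1\geq0\geq\theta_2\) and
\(s\leq\theta_1/|\theta_2|\leq s'\).

\begin{proposition}\label{prop:ordered}
Suppose \(H\) is slope-ordered, and write \(\Sigma=\Sigma(H)\).
\begin{enumerate}[(1)]
  \item The only semibrick with more than one element is \(\{S_1,S_2\}\).
  \item The torsion classes are \(H\), \(\langle S_2\rangle\), and the classes
        \(T_I=\langle M\text{ a brick}\mid\mu(M)\in I\rangle\) for
        downward-closed subsets \(I\subseteq\Sigma\setminus\{\infty\}\). The
        corresponding torsion-free classes are \(0\), \(\langle S_1\rangle\),
        and \(F_I=\langle M\text{ a brick}\mid\mu(M)\notin I\rangle\).
  \item The heart cones of \(H\), \(\langle S_2\rangle\), and
        \(T_\varnothing=0\) are the three closed quadrants other than
        \(\sigma[0,\infty]\). For \(I\neq\varnothing\) we have
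        \(\CC(T_I)=\sigma[\sup I,\ \inf(\Sigma\setminus I)]\).
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) is immediate from \eqref{eqn:homs}.

Next we show that every brick \(M\) is \emph{stable}, i.e.\ its proper
non-zero submodules have larger slope, or equivalently its proper non-zero
quotients have smaller slope. Among the non-zero submodules of \(M\) of least
slope, choose \(P\) of least dimension. Then \(P\) is stable, and hence a
brick. If \(P\neq M\), then \eqref{eqn:homs} gives \(\mu(P)>\mu(M)\), contrary
to the choice of \(P\).

Now let \(T\) be a torsion class containing a brick \(M\) of finite slope. We
claim that \(T\) contains each brick \(N\) with \(\mu(N)<\mu(M)\), and induct
on \(\dim N\). There is a non-zero map \(M\to N\), whose image lies in \(T\).
By lemma \ref{lem:filter} the cokernel is filtered by bricks that are proper
quotients of \(N\). These have smaller dimension and, as \(N\) is stable,
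smaller slope. So they lie in \(T\), and therefore so does \(N\).

Thus the finite slopes of bricks in \(T\) form a downward-closed set \(I\). If
\(S_2\notin T\), then \(T=T_I\) by lemma \ref{lem:filter}. If \(S_2\in T\),
then either \(I\) is empty and \(T=\langle S_2\rangle\), or \(S_1\in T\) and
\(T=H\).

Conversely, given \(I\), the objects with no non-zero maps to bricks of slope
outside \(I\) form a torsion class. By \eqref{eqn:homs} its bricks are exactly
those with slope in \(I\). The associated torsion-free class contains all
other bricks, so the torsion pair is \((T_I,F_I)\). The pairs \((H,0)\) and
\((\langle S_2\rangle,\langle S_1\rangle)\) are evidently torsion pairs too,
which proves (2).

For (3), it suffices to test the inequalities on bricks, and the first three
cases are clear. If \(I\neq\varnothing\) then \(S_1\in T_I\) and
\(S_2\in F_I\), which gives \(\theta_1\geq0\geq\theta_2\). A brick of finite
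slope \(s\) has \(\theta(M)=(\theta_1-s|\theta_2|)\dim U\), and the formula
follows.
\end{proof}

\section{A point on the quantum plane}\label{sec:quantum}

Fix \(q\in\bbC^\times\) that is not a root of unity, and consider the algebra
\(\Lambda_q\) defined by \eqref{eqn:quantum}. Its local algebra at the vertex
\(2\) is the skew power series ring \(\bbC_q[[u,v]]\), which is noetherian.
The paths from \(1\) to \(2\) form a cyclic left module over this ring, so
\(\Lambda_q\) is left noetherian.

\subsection{Modules as spaces of polynomials}
For a vector space \(U\), let \(\delta\) be the operator
\(f(t)\mapsto f(qt)\) on \(U[t]\). Since \(\delta t=qt\delta\), the operators
\(u=t\), \(v=t\delta\) and the inclusion of constants \(x\colon U\to U[t]\)
satisfy \eqref{eqn:quantum}. In particular, there are modules
\[
  M_n=\left(\bbC,\ \bbC[t]/(t^n)\right)\qquad(n\geq0),
\]
with \(M_0=S_1\).

\begin{theorem}\label{thm:quantum}
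The bricks in \(\fl\Lambda_q\) are \(S_2\) and the modules \(M_n\) for
\(n\geq0\). The category is slope-ordered, so \(\{S_1,S_2\}\) is the only
semibrick with more than one element. Its chambers are three quadrants and the
cones \(\sigma[n,n+1]\) for \(n\geq0\), and these cover \(\bbR^2\).
\end{theorem}

The theorem rests on the following lemma, which produces an endomorphism of
rank one.

\begin{lemma}\label{lem:rankone}
Let \(U\) be finite dimensional. Suppose \(K\subsetneq U[t]\) is a subspace
that is stable under \(t\) and \(t\delta\), and contains \(t^nU[t]\) for some
\(n\). Then there is an operator of rank one on \(U\) which, applied to
coefficients, preserves \(K\).
\end{lemma}
\begin{proof}
The operator \(t^{n-j}(t\delta)^j\) is a non-zero multiple of
\(t^n\delta^j\). Hence
\begin{equation}\label{eqn:operators}
  t^nP(\delta)K\subseteq K\qquad
  \text{for every polynomial \(P\) of degree at most \(n\)}.
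\end{equation}
Note that \(P(\delta)\) multiplies the coefficient of \(t^j\) by \(P(q^j)\),
and that the numbers \(q^j\) are pairwise distinct.

Choose \(a\) maximal and \(b\) minimal such that
\(t^bU[t]\subseteq K\subseteq t^aU[t]\). Then \(a\leq b\) and \(b\geq1\). Put
\(h=\lfloor(a+b)/2\rfloor\), so that
\[
  a\leq h\leq b,\qquad a+b-1\leq2h\leq a+b.
\]
We find a non-zero vector \(e\in U\) with \(t^he\in K\), and a non-zero
functional \(\varphi\) on \(U\) with \(\varphi(K)\subseteq t^h\bbC[t]\). The
operator \(w\mapsto\varphi(w)e\) then sends \(K\) into
\(\bbC[t]\,t^he\subseteq K\), as required.

For the vector, choose \(f\in K\) with lowest term \(t^ae\), \(e\neq0\). The
polynomial
\[
  P(z)=\prod_{a<j<a+b-h}(z-q^j)
\]
has degree \(\max(b-h-1,0)\leq h-a\). So \(K\) contains
\(t^{h-a}P(\delta)f\), which is congruent to \(P(q^a)t^he\) modulo
\(t^bU[t]\). As \(P(q^a)\neq0\), we get \(t^he\in K\).

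For the functional, note that \(W=\{w\in U\mid t^{b-1}w\in K\}\) is a proper
subspace of \(U\), by minimality of \(b\). Choose \(\varphi\neq0\) vanishing
on \(W\). Given \(g=\sum_{j\geq a}t^jg_j\) in \(K\) and an index
\(a\leq i<h\), the polynomial
\[
  P_i(z)=\prod_{a\leq j<i}(z-q^j)
\]
has degree \(i-a\leq b-1-i\). So \(K\) contains
\(t^{b-1-i}P_i(\delta)g\), which is congruent to \(P_i(q^i)t^{b-1}g_i\) modulo
\(t^bU[t]\). It follows that \(g_i\in W\) for every \(i<h\), and hence
\(\varphi(g)\in t^h\bbC[t]\).
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:quantum}]
Let \(M=(U,V)\) be a non-simple brick, and consider the map
\[
  \pi\colon U[t]\to V,\qquad t^iw\mapsto u^ixw.
\]
The relations give \(vu^ix=q^iu^{i+1}x\), so \(\pi\) intertwines \(t\) and
\(t\delta\) with \(u\) and \(v\). By lemma \ref{lem:simples} the map \(\pi\)
is surjective and \(V\neq0\). Since \(u\) is nilpotent, lemma
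\ref{lem:rankone} applies to \(K=\ker\pi\). The resulting operator commutes
with \(t\) and \(t\delta\), so it induces an endomorphism of \(M\) which has
rank one on \(U\). As \(M\) is a brick, \(\dim U=1\). Then \(K\) is an ideal
of \(\bbC[t]\) containing a power of \(t\), and \(M\cong M_n\) for some
\(n\geq1\).

A morphism \(M_n\to M_{n'}\) is determined by a scalar at the vertex \(1\),
and this scalar can be non-zero if and only if \(n\geq n'\). Thus each \(M_n\)
is a brick, and the category is slope-ordered with
\(\Sigma=\{0,1,2,\ldots,\infty\}\). Proposition \ref{prop:ordered} gives the
semibricks and the chambers. The cones \(\sigma[n,n+1]\) cover all of
\(\sigma[0,\infty]\) except the ray \(\bbR_{>0}\cdot(1,0)\), which lies in the
positive quadrant.
\end{proof}

\subsection{Two consequences}
We complete the proofs of theorems \ref{thmA} and \ref{thmB}.

\begin{corollary}\label{cor:onesided}
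Every torsion-free class in \(\fl\Lambda_q\) is generated by a semibrick.
\end{corollary}
\begin{proof}
By proposition \ref{prop:ordered}, the torsion-free classes are \(0\),
\(\langle S_1\rangle\), \(\langle S_2\rangle\), \(\langle S_1,S_2\rangle\),
and \(\langle M_n,M_{n+1},\ldots,S_2\rangle\) for \(n\geq1\). The last of
these is the smallest class in the list that contains \(M_n\).
\end{proof}

\begin{corollary}\label{cor:wide}
The category \(\fl\Lambda_q\) is equivalent to a wide subcategory of the
module category of a finite dimensional algebra.
\end{corollary}
\begin{proof}
Take the acyclic quiver with arrows \(x\colon1\to2\), \(u,v,z\colon2\to3\),
and \(u',v',z'\colon3\to4\), and impose the relations
\[
  v'u=q\,u'v,\qquad z'u=u'z,\qquad z'v=v'z,\qquad vx=ux.
\]
The representations on which \(z\) and \(z'\) are invertible are closed under
kernels, cokernels, and extensions. Identifying the spaces at \(2,3,4\) along
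\(z\) and \(z'\) gives \(u'=u\) and \(v'=v\), so this subcategory is equivalent
to the category of all representations satisfying \eqref{eqn:quantum}. The
nilpotent ones form a Serre subcategory of it.
\end{proof}

\section{Euclid's algorithm on a fixed quiver}\label{sec:euclid}

For an infinite continued fraction \(\alpha=[m_0;m_1,\ldots]\) with positive
entries, the \emph{semiconvergents} are the rational numbers
\[
  [m_0;m_1,\ldots,m_{i-1},j]\qquad(i\geq0,\ 1\leq j\leq m_i),
\]
where the expression means \(j\) when \(i=0\). Write \(\Sigma_\alpha\) for the
set of these together with \(0\) and \(\infty\). Its only accumulation point
in \([0,\infty]\) is \(\alpha\), which is approached from both sides.

Let \(Q\) be the quiver with one arrow \(x\colon1\to2\) and thirty loops at
each vertex, and let \(\Pi\) be its completed path algebra. We prove the
following over the course of this section.

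\begin{theorem}\label{thm:irrational}
Suppose \(10\leq m_i\leq15\) for all \(i\). Then \(\Pi\) has a quotient
\(\Lambda^\alpha\) by a closed ideal such that \(\fl\Lambda^\alpha\) is
slope-ordered, its bricks have primitive dimension vectors, and their set of
slopes is \(\Sigma_\alpha\).

Consequently \(\{S_1,S_2\}\) is the only semibrick with more than one element.
The chambers cover exactly the complement of \(\bbR_{>0}\cdot(\alpha,-1)\),
and each non-zero vector in this complement has a neighbourhood covered by at
most two chambers.
\end{theorem}

\subsection{Triples and their modules}
A \emph{triple} \((B,X,C)\) consists of finite dimensional local algebras
\(B,C\), and a finite dimensional vector space \(X\) with commuting left
actions of both. A \emph{module} over the triple consists of a right
\(C\)-module \(U\), a left \(B\)-module \(V\), and a \(B\)-linear map
\(U\otimes_CX\to V\). These are the left modules over the triangular matrix
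algebra
\[
  \begin{pmatrix}B&X\\0&C^{\mathrm{op}}\end{pmatrix}.
\]
In all our applications \(X\) is generated by one element under the two
actions, so \S\,\ref{sec:slopes} applies. We use its terminology for triples,
and note that lemma \ref{lem:simples} holds for any triple with the same
proof. Two observations will be used repeatedly.

First, a generated module is the same as a pair \([U,K]\), where \(U\) is a
right \(C\)-module and \(K\subseteq U\otimes_CX\) is a \(B\)-submodule. The
space \(V\) is recovered as the quotient by \(K\), and
\begin{equation}\label{eqn:pairs}
  \Hom([U,K],[U',K'])
  =\{\varphi\in\Hom_C(U,U')\mid(\varphi\otimes1)K\subseteq K'\}.
\end{equation}
In particular, the bricks other than \(S_2\) and the maps between them depend
on \(B\) only through its image in \(\End X\).

Second, the linear dual \((U,V)\mapsto(V^\ast,U^\ast)\) is a duality between
modules over \((B,X,C)\) and over \((C,X,B)\). It inverts slopes and reverses
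morphisms. So one triple is slope-ordered if and only if the other is, and
their sets of slopes are exchanged by \(s\mapsto1/s\).

\subsection{Deleting a brick}
Suppose \((B,X,C)\) is a triple with a decomposition of \(C\)-modules
\(X=Cx\oplus Y\), where \(Cx\) is free on \(x\), such that the following hold.
\begin{enumerate}[(R1)]
  \item We have \(X=Bx\).
  \item For each \(y\in Y\) there is an element \(j_y\in B\) with \(j_yx=y\)
        and \(j_yY=0\).
\end{enumerate}
The subalgebra \(B'=\{b\in B\mid bx\in Cx\}\) is local and acts on
\(X/Cx\cong Y\), giving a new triple \((B',Y,C)\).

Call the composite \(Y\hookrightarrow X\xrightarrow{b}X\twoheadrightarrow Y\)
the \emph{compression} of \(b\in B\). By (R2), every \(b\) differs from an
element of \(B'\) by some \(j_y\). Hence the image of \(B'\) in \(\End Y\) is
the set of compressions of \emph{all} elements of \(B\).

\begin{lemma}\label{lem:reduction}
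The inclusion \(U\otimes_CY\subseteq U\otimes_CX\) induces a bijection
\[
  \{\text{bricks over }(B',Y,C)\text{ other than }S_2\}
  \longrightarrow
  \{\text{non-simple bricks over }(B,X,C)\},\qquad[U,K]\mapsto[U,K].
\]
It preserves spaces of morphisms, and changes dimension vectors by
\((d_1,d_2)\mapsto(d_1,d_1+d_2)\). In particular, if \((B',Y,C)\) is
slope-ordered with set of slopes \(\Sigma'\), then \((B,X,C)\) is
slope-ordered with set of slopes \(\{0\}\cup(1+\Sigma')\).
\end{lemma}
\begin{proof}
All tensor products are over \(C\), so that
\(U\otimes X=(U\otimes x)\oplus(U\otimes Y)\) with \(U\otimes x\cong U\). For
a pair \([U,K]\) over either triple, consider the \(C\)-submodule
\[
  U_0=\{u\in U\mid u\otimes Y\subseteq K\}.
\]

\emph{The map is well defined.} Let \([U,K]\) be a brick over \((B',Y,C)\),
and let \(b\in B\). Write the component of \(b\) from \(Y\) to \(Cx\) as
\(y\mapsto\gamma(y)x\), where \(\gamma\colon Y\to C\) is \(C\)-linear. It
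induces a map \(\gamma_U\colon U\otimes Y\to U\). The compression of \(b\)
preserves \(K\), so to prove \(bK\subseteq K\) it suffices to show
\(\gamma_U(K)=0\).

For \(y\in Y\), the compression of \(j_yb\) acts on \(U\otimes Y\) as
\(w\mapsto\gamma_U(w)\otimes y\). It too preserves \(K\), and hence
\(\gamma_U(K)\subseteq U_0\). If the brick is not simple then \(U_0=0\), since
otherwise \(S_1\) would embed in it, and we are done.

The remaining brick is \(S_1=[\bbC,\bbC\otimes Y]\), for which we need
\(\gamma(Y)\subseteq\rad C\). Suppose \(\gamma(y)\) is a unit. Then \(bj_y\)
kills \(Y\neq0\) and acts invertibly on \(X/Y\). It is therefore neither a
unit nor nilpotent, which is impossible as \(B\) is local.

Thus \([U,K]\) is a module over \((B,X,C)\) in either case. Its dimension
vector is as stated, so it is not simple. By \eqref{eqn:pairs} spaces of
morphisms are unchanged, so it is a brick and the map is injective. Write
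\(L=[\bbC,\bbC\otimes Y]\) for the image of \(S_1\).

\emph{The map is surjective.} Let \(M=[U,K]\) be a non-simple brick over
\((B,X,C)\), with \(V=(U\otimes X)/K\). We first construct a non-zero map
\(M\to L\). By (R1) the \(B\)-module \(\bbC\otimes X\) is cyclic, so its
submodule \(\bbC\otimes Y\) of codimension one is its radical. Since
\(V\neq0\), there is a non-zero \(B\)-linear map \(U\otimes X\to\bbC\)
vanishing on \(K\). It factors through
\(U\otimes(X/(\rad B)X)=U\otimes\bbC\), and so comes from a non-zero
\(C\)-linear map \(\varphi\colon U\to\bbC\). The map \(\varphi\otimes1\) sends
\(K\) into the radical of \(\bbC\otimes X\), so \(\varphi\) is a morphism
\(M\to L\).

If \(U_0\neq0\), the inclusion of a simple \(C\)-submodule of \(U_0\) is a
morphism \(L\to M\). The composite \(M\to L\to M\) is non-zero, hence
invertible, and so \(M\cong L\).

If \(U_0=0\), take any element \(u\otimes x+w\) of \(K\), with
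\(w\in U\otimes Y\). Applying \(j_y\) gives \(u\otimes y\in K\) for all
\(y\in Y\), so \(u=0\). Thus \(K\subseteq U\otimes Y\). Being \(B\)-stable,
\(K\) is then stable under all compressions. So \([U,K]\) is a generated
module over \((B',Y,C)\), and it is a brick by \eqref{eqn:pairs}.

The last assertion follows from \eqref{eqn:homs}, since the bijection adds
\(1\) to every slope.
\end{proof}

\subsection{Adding bricks without adding loops}
To run lemma \ref{lem:reduction} backwards on a fixed quiver, we keep track of
generators.

\begin{definition}\label{def:marked}
A \emph{marked triple} is a triple \((B,X,C)\) in which \(B\) acts faithfully,
together with a non-zero vector \(x\in X\) and elements \(a_s,b_s\in\rad B\),
\(c_s\in\rad C\) for \(1\leq s\leq30\), such that
\begin{enumerate}[(M1)]
  \item \(X=Bx\), the \(b_s\) generate the algebra \(B\), and the \(c_s\)
        generate the algebra \(C\);
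  \item \(a_sx=c_sx\) and \(a_sX\subseteq(\rad C)x\) for every \(s\).
\end{enumerate}
A \emph{morphism} of marked triples consists of surjections of the two
algebras and of the vector space, compatible with the actions and with all
marked elements.
\end{definition}

By (M1) the algebra of a marked triple is a finite dimensional quotient of
\(\Pi\), and a morphism gives a surjection between such quotients. The triple
\(A_0=(\bbC,\bbC,\bbC)\) is marked by \(x=1\) and \(a_s=b_s=c_s=0\). It is
slope-ordered with slopes \(\{0,1,\infty\}\). Every marked triple has a
morphism to \(A_0\), given by \(X\to X/(\rad B)X\) and the two residue maps.

Now fix a marked triple \(A=(B,X,C)\) and an integer \(10\leq m\leq15\).
Consider the left \(B\)-module
\[
  \widetilde X=Be_1\oplus\cdots\oplus Be_m\oplus X,
\]
where the first \(m\) summands are free, and write \(e_{m+1}=x\). For
\(b\in B\), \(i\leq m+1\), and \(j\leq m\), let \(E_{ij}(b)\) be the
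\(B\)-linear endomorphism sending \(e_j\mapsto be_i\) and vanishing on the
other summands. We abbreviate \(E_{ij}(1)\) to \(E_{ij}\).

We also need maps out of the last summand. The set
\[
  \mathfrak a=\{a\in B\mid aX\subseteq(\rad C)x\}
\]
is a right ideal contained in \(\rad B\), and it contains each \(a_s\). If
\(a\in\mathfrak a\) and \(bx=0\), then \(baX=0\), and so \(ba=0\) by
faithfulness. Hence \(x\mapsto ae_i\) is a well-defined \(B\)-linear map on
\(X\), giving an endomorphism \(E_{i,m+1}(a)\) for \(i\leq m\).

Let \(D\subseteq\End_B\widetilde X\) be the unital subalgebra generated by the
\(m+15\leq30\) operators
\begin{equation}\label{eqn:generators}
\begin{aligned}
  \varepsilon_j&=E_{j+1,j} &&(1\leq j\leq m), &\qquad
  \rho_r&=\sum_{i=1}^{5}E_{1,5+i}(b_{5r+i}) &&(0\leq r\leq5),\\
  \kappa_r&=\sum_{i=1}^{5}E_{i,m}(b_{5r+i}) &&(0\leq r\leq5), &
  \lambda_r&=\sum_{i=1}^{10}E_{i,m+1}(a_{10r+i}) &&(0\leq r\leq2).
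\end{aligned}
\end{equation}
The next two lemmas bound this algebra from above and from below.

\begin{lemma}\label{lem:upper}
The algebra \(D\) is local, and the operators \eqref{eqn:generators} lie in
its radical. The component \(X\to X\) of every element of \(D\) is the action
of an element of \(C\).
\end{lemma}
\begin{proof}
First note that
\begin{equation}\label{eqn:mirror}
  (\rad C)x=\mathfrak ax.
\end{equation}
Indeed, if \(cx=ax\) and \(c'x=a'x\) with \(a,a'\in\mathfrak a\), then
\(cc'x=a'cx=a'ax\). So the elements \(c\in\rad C\) with
\(cx\in\mathfrak ax\) form a subspace closed under products, and by (M2) this
contains every \(c_s\).

Let \(\mathfrak n\subseteq\End_B\widetilde X\) be the subspace of operators
whose components satisfy the following, for \(i,j\leq m\).
\begin{enumerate}[(i)]
  \item The component \(Be_j\to Be_i\) is \(E_{ij}(b)\), with \(b\in\rad B\)
        whenever \(i\leq j\).
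  \item The component \(X\to Be_i\) is \(E_{i,m+1}(a)\) for some
        \(a\in\mathfrak a\).
  \item The component \(X\to X\) is the action of an element of \(\rad C\).
\end{enumerate}
There is no condition on the components \(Be_j\to X\). All the operators
\eqref{eqn:generators} lie in \(\mathfrak n\), and we check that
\(\mathfrak n\) is closed under composition.

Every element of \(\mathfrak n\) acts on
\(\widetilde X/(\rad B)\widetilde X\cong\bbC^{m+1}\) by a strictly lower
triangular matrix. The same then holds for products, which gives (i).

For (ii), a composite \(X\to Be_j\to Be_i\) sends \(x\) to \(abe_i\) with
\(a\in\mathfrak a\) and \(b\in B\). In a composite \(X\to X\to Be_i\), the
first map sends \(x\) to \(a'x\) for some \(a'\in\mathfrak a\) by
\eqref{eqn:mirror}, so the composite sends \(x\) to \(a'ae_i\) with
\(a\in\mathfrak a\). Both \(ab\) and \(a'a\) lie in \(\mathfrak a\).

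For (iii), a composite \(X\to Be_j\to X\) sends \(x\) into \(aX\) for some
\(a\in\mathfrak a\), hence to \(cx\) for some \(c\in\rad C\). It agrees with
\(c\) on all of \(X=Bx\), since both maps are \(B\)-linear. Composites
\(X\to X\to X\) clearly satisfy (iii).

Thus \(D\subseteq\bbC\oplus\mathfrak n\). Finally, \(\mathfrak n^{m+1}\) maps
\(\widetilde X\) into \((\rad B)\widetilde X\), so \(\mathfrak n\) is
nilpotent and \(D\) is local.
\end{proof}

\begin{lemma}\label{lem:lower}
The algebra \(D\) contains the following operators.
\begin{enumerate}[(1)]
  \item \(E_{jj}(b)\), for all \(j\leq m\) and \(b\in\rad B\).
  \item \(E_{ij}(b)\), for all \(j<i\leq m+1\) and \(b\in B\).
  \item The operator acting as \(c\) on \(X\) and as zero on the other
        summands, for each \(c\in\rad C\).
\end{enumerate}
\end{lemma}
\begin{proof}
For \(j<i\) we have
\(E_{ij}=\varepsilon_{i-1}\cdots\varepsilon_j\in D\). Write \(s=5r+i\) with
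\(1\leq i\leq5\). Then
\[
  \rho_rE_{5+i,j}=E_{1j}(b_s)\quad(1\leq j\leq5),\qquad\qquad
  E_{ji}\kappa_r=E_{jm}(b_s)\quad(5<j\leq m).
\]
Multiply the first on the left by \(E_{j1}\) if \(j>1\), and the second on the
right by \(E_{mj}\) if \(j<m\). This shows \(E_{jj}(b_s)\in D\) for all
\(j\leq m\) and all \(s\). The \(b_s\) generate \(B\), so (1) follows. Part
(2) then follows from \(E_{ij}E_{jj}(b)=E_{ij}(b)\).

For (3), write \(s=10r+i\) with \(1\leq i\leq10\). The operator
\(E_{m+1,i}\lambda_r\) vanishes on the free summands and sends \(x\) to
\(a_sx=c_sx\), so it acts on \(X\) as \(c_s\). The \(c_s\) generate \(C\).
\end{proof}

We can now define the triple
\[
  \Phi_m(A)=(D,\widetilde X,B),
\]
noting that \(B\) has moved to the other vertex. We mark it by the vector
\(e_1\) and the following elements. The \(\widetilde b_s\) are the operators
\eqref{eqn:generators}, listed in a fixed order and padded with zeros, and
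\[
  \widetilde c_s=b_s,\qquad\widetilde a_s=E_{11}(b_s).
\]

\begin{proposition}\label{prop:step}
The triple \(\Phi_m(A)\) is a marked triple, and every morphism \(A\to A'\)
induces a morphism \(\Phi_m(A)\to\Phi_m(A')\).

If \(A\) is slope-ordered and its bricks have primitive dimension vectors,
then the same holds for \(\Phi_m(A)\), and
\begin{equation}\label{eqn:slopes}
  \Sigma(\Phi_mA)=\{0,1,\ldots,m-1\}\cup\{m+1/s\mid s\in\Sigma(A)\}.
\end{equation}
\end{proposition}
\begin{proof}
The algebra \(D\) acts faithfully by definition, and is local by lemma
\ref{lem:upper}. Lemma \ref{lem:lower} gives \(De_1=\widetilde X\) and
\(\widetilde a_s\in\rad D\). We have \(\widetilde a_se_1=b_se_1\) and
\(\widetilde a_s\widetilde X\subseteq(\rad B)e_1\), so (M1) and (M2) hold.

A morphism \(A\to A'\) gives a surjection \(\widetilde X\to\widetilde X'\),
compatible with the map between the algebras of which these are modules. It
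intertwines the two sets of generators \eqref{eqn:generators}, and likewise
the operators \(\widetilde a_s\). Hence it induces a surjection between the
algebras they generate, and this is the required morphism.

For the bricks, write \(X_j=Be_j\oplus\cdots\oplus Be_m\oplus X\), so that
\(X_1=\widetilde X\), \(X_j=Be_j\oplus X_{j+1}\), and \(X_{m+1}=X\). Starting
from \(D_1=D\), we apply lemma \ref{lem:reduction} repeatedly to obtain
triples
\[
  (D_1,X_1,B),\quad(D_2,X_2,B),\quad\ldots,\quad(D_{m+1},X,B),
\]
where the image of \(D_j\) in \(\End X_j\) is the set of compressions of
elements of \(D\) to \(X_j\). To see that this is possible, suppose
\((D_j,X_j,B)\) has been constructed with \(j\leq m\), and use the free
summand \(Be_j\). Then (R1) and (R2) hold by lemma \ref{lem:lower} (1) and
(2). The image of \(D_{j+1}\) is as described, because a compression of a
compression is a compression.

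By lemma \ref{lem:upper} and lemma \ref{lem:lower} (3), the algebras
\(D_{m+1}\) and \(C\) have the same image in \(\End X\). So the last triple
has the same generated modules as \((C,X,B)\), which is dual to \(A\). It is
therefore slope-ordered, with slopes \(\{1/s\mid s\in\Sigma(A)\}\). Going back
through the \(m\) applications of lemma \ref{lem:reduction} shows that
\(\Phi_m(A)\) is slope-ordered with slopes \eqref{eqn:slopes}. Each step
changes dimension vectors by an element of \(\mathrm{GL}_2(\mathbb Z)\), so
they remain primitive.
\end{proof}

\subsection{Passing to the limit}
It remains to iterate the construction along the continued fraction.

\begin{proof}[Proof of theorem \ref{thm:irrational}]
For \(l\geq0\), define the marked triple
\[
  A_l=\Phi_{m_0}\Phi_{m_1}\cdots\Phi_{m_{l-1}}(A_0).
\]
By proposition \ref{prop:step} it is slope-ordered, and its bricks have
primitive dimension vectors. Induction on \(l\) using \eqref{eqn:slopes} gives
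\[
  \Sigma(A_l)=\{0,\infty\}
  \cup\{[m_0;\ldots,m_{i-1},j]\mid i<l,\ 1\leq j\leq m_i\}
  \cup\{[m_0;\ldots,m_{l-1},1]\}.
\]
The morphism \(\Phi_{m_l}(A_0)\to A_0\) induces a morphism
\(A_{l+1}\to A_l\). So the algebras of these triples are the quotients of
\(\Pi\) by a decreasing sequence of ideals \(I_0\supseteq I_1\supseteq\cdots\).

Let \(J\subset\Pi\) be the arrow ideal. For each \(n\), the images of the
\(I_l\) in the finite dimensional algebra \(\Pi/J^n\) stabilise at some ideal
\(\overline I_n\). The maps \(\overline I_{n+1}\to\overline I_n\) are
surjective, as one sees by computing both with the same large \(l\). Thus
\(I=\varprojlim\overline I_n\) is a closed ideal of \(\Pi\) whose image in
\(\Pi/J^n\) is \(\overline I_n\). Set \(\Lambda^\alpha=\Pi/I\).

A representation killed by \(J^n\) is killed by \(I\) if and only if it is
killed by some \(I_l\). Hence \(\fl\Lambda^\alpha\) is the increasing union of
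the module categories of the \(A_l\), each of which is a full subcategory. It
is therefore slope-ordered, its bricks have primitive dimension vectors, and
their set of slopes is \(\bigcup_l\Sigma(A_l)=\Sigma_\alpha\).

The remaining assertions follow from proposition \ref{prop:ordered}. The
chambers are three quadrants, together with the cones \(\sigma[s,s']\) for
consecutive elements \(s<s'\) of \(\Sigma_\alpha\). Since \(\alpha\) is
approached from both sides, it lies in none of the intervals \([s,s']\). Since
it is the only accumulation point, every other point of \([0,\infty]\) has a
neighbourhood covered by one or two of them, and one suffices at \(0\) and at
\(\infty\).
\end{proof}

As \(\alpha\) is irrational, the missing ray contains no lattice point. This
proves theorem \ref{thmC}, and shows that (I), (II), and (III) fail for
\(\fl\Lambda^\alpha\).

\end{document}
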